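\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\sA}{\mathcal A}\newcommand{\sB}{\mathcal B}\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}\newcommand{\sN}{\mathcal N}\newcommand{\sR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Lat}{\mathbb M}\newcommand{\F}{\mathbb F}
\newcommand{\dB}{\mathbb B}\newcommand{\dP}{\mathbb P}\newcommand{\dT}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\e}{\mathsf e}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

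\title{Virtual Harmonic Mixing and the Randomizing Times\\ of Linear Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sA$ be a finite abelian group, let $\Lat=\Z^D$, and let $\mu$ be a mixing stationary measure on $\sA^\Lat$. We prove a structure theorem for the large Fourier coefficients of $\mu$. For each $\eps>0$ there is a single primitive polynomial $g$ such that, whenever $|\widehat\mu(u)|\geq\eps$, the character $gu$ has bounded rank modulo the characters of zero entropy.

Suppose no nontrivial character has zero entropy (for $\sA=\Z_{/p}$ with $p$ prime, this just says $h(\mu)>0$). Then $\mu$ is automatically dispersion mixing. Moreover, every sequence of abelian cellular automata which sends Bernoulli measures of full support to the Haar measure does the same to $\mu$, with no exceptional times. For the iterates of a linear automaton, we find exactly which sequences of times have this property. Mixing can be weakened to uniform sweeping out, and in a precise sense no further. The entropy condition is also needed: we construct a nontrivial measure which is mixing of all orders and is not randomized by $1+\sigma$.
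\end{abstract}

Fix a nontrivial finite abelian group $\sA$ and a lattice $\Lat=\Z^D$, with $D\geq1$. The shifts $\sigma^t$ ($t\in\Lat$) act on the compact group $\sA^\Lat$ and preserve its Haar measure $\eta$. An \emph{abelian cellular automaton} is a continuous endomorphism of $\sA^\Lat$ commuting with the shifts. It is a \emph{linear cellular automaton} (LCA) if it has the form $\Phi=f(\sigma)$, for a Laurent polynomial $f$ with integer coefficients. One says that $\Phi$ \emph{asymptotically randomizes} a measure $\mu$ if $\Phi^n\mu\to\eta$ weak* along a set of times of density one.

Early results on this phenomenon concerned Bernoulli measures \cite{Lind}. Pivato and Yassawi \cite{PY1,PY2} extended them to \emph{harmonically mixing} measures, whose Fourier coefficients are small at all characters of large rank. For this class the problem is combinatorial: one only has to show that $\rank(\chi\circ\Phi^n)$ becomes large. In this way, Hellouin de Menibus, Salo and Theyssier \cite{HST} characterized the abelian automata which randomize in density, and found examples where $\Phi^n\mu\to\eta$ along all $n$. Sablik and Sep\'ulveda \cite{SS} recently obtained randomization along polynomial times.

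Simple measures without full support can fail to be harmonically mixing. An example on the Even Shift is given in \cite[\S2]{PY3}. The main theorem of that paper \cite[Theorem 3.1]{PY3} trades a weaker condition on the measure (\emph{dispersion mixing}) for a stronger one on the automaton (\emph{dispersion}). Dispersion is verified there for `bipartite' LCA. Dispersion mixing is verified, when $D=1$, for uniformly mixing and harmonically bounded measures.

We show that no such trade is needed. The troublesome characters of the Even Shift are the polynomials $1+x+\cdots+x^N$ mod $2$, and multiplication by $1+x$ reduces each of them to two terms. In \S\ref{S:vhm} we state our main result, which says that this is the general picture: \emph{for any mixing measure, in any dimension, the characters with large Fourier coefficient have bounded rank, up to multiplication by one fixed polynomial and up to characters of zero entropy.} Such a multiplication commutes with every abelian automaton. Hence, if only the trivial character has zero entropy, the measure is randomized at all the times at which a Bernoulli measure is.

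The proof occupies \S\ref{S:sweep}--\S\ref{S:conv}. In \S\ref{S:sweep} we study \emph{uniform sweeping out}, the only consequence of mixing that we use. In \S\ref{S:large} we treat measures of large entropy. There we show that a large Fourier coefficient forces the Newton polytope of the character to have few vertices, and we peel off one power series at a time from a sharp vertex. In \S\ref{S:conv} we reduce the general case to this one, by the convolution bootstrap that Lindenstrauss, Meiri and Peres \cite{LMP} introduced on the circle. Weak limits of characters, which we use in \S\ref{S:large}, are a classical tool \cite{HMP}; compare also Lyons's use of the Kolmogorov property on the circle \cite{Lyons}. The proof relies on compactness and gives no rates.

In \S\ref{S:times} we describe the randomizing times of an LCA by their digits. The last two sections concern the hypotheses. In \S\ref{S:nec} we show that our conclusion characterizes uniform sweeping out among ergodic systems of positive entropy. In \S\ref{S:zero} we show that, in zero entropy, even mixing of all orders does not imply asymptotic randomization.

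\subsubsection*{Preliminaries \& Notation:}

We use the convention $(\sigma^t\ba)_m=a_{m+t}$, and write $\ba_\dB$ for the restriction of $\ba$ to $\dB\subset\Lat$. All measures on $\sA^\Lat$ are \emph{stationary} probability measures. A \emph{system} is a measure-preserving action of $\Lat$ on a standard probability space. An \emph{order} is a translation-invariant total order on $\Lat$. Logarithms are natural.

\paragraph{Characters:}
We write the dual group $\widehat\sA$ additively. A \emph{series} is any function $U:\Lat\to\widehat\sA$. Let $\sC=\sC(\sA)$ be the group of finitely supported series. We identify $u\in\sC$ with the character $\chi_u(\ba):=\prod_m u_m(a_m)$, and set
\[
\rank(u):=\#\supp(u),\qquad \widehat\mu(u):=\int\chi_u\,d\mu .
\]
Thus $\mu_j\to\eta$ iff $\widehat\mu_j(u)\to0$ for every $u\neq0$. Let $\rank_S(u)$ be the largest $r$ such that $u$ is a sum of $r$ nonzero characters whose supports are at mutual distance at least $S$. Following \cite{PY3}, $\mu$ is \emph{dispersion mixing} if for each $\eps>0$ there are $S,R$ such that $\rank_S(u)>R$ implies $|\widehat\mu(u)|<\eps$.

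\paragraph{Polynomials:}
The ring $\sR:=\Z[x_1^{\pm1},\ldots,x_D^{\pm1}]$ acts on series by $(x^tU)_m=U_{m-t}$, and $\chi_u\circ f(\sigma)=\chi_{fu}$. The rank of a polynomial is its number of terms. A polynomial is \emph{primitive} if its coefficients have greatest common divisor $1$. Products of primitive polynomials are primitive, and every nonzero polynomial mod $p$ has a primitive lift. The elements of $\sC$ killed by a prime $p$ form a free module over the domain $\sR/p\sR$. It follows that primitive polynomials act injectively on $\sC$.

\paragraph{Entropy:}
We use the following standard formula \cite{Conze,WZ}. For any order $\prec$ and any invariant $\sigma$-algebra $\mathcal Z$, with $h(\mathcal Z)$ the entropy of the corresponding factor,
\begin{equation}\label{E:past}
H(a_0\mid \ba_{\prec0}\vee\mathcal Z)\ =\ h(\mu)-h(\mathcal Z).
\end{equation}
Let $\Pi$ be the \emph{Pinsker algebra}, the largest invariant $\sigma$-algebra of zero entropy, and write
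\[
\e(\varphi):=\E[\varphi\mid\Pi].
\]
If $\Pi$ is trivial, $\mu$ is a \emph{K-measure}. Such measures are mixing.

For $u\in\sC$, let $h(u)$ be the entropy of the process $(\chi_u\circ\sigma^t)_{t\in\Lat}$. The set
\[
\sC_0\ :=\ \{u\in\sC\ ;\ h(u)=0\}\ =\ \{u\in\sC\ ;\ \chi_u\text{ is $\Pi$-measurable}\}
\]
is a submodule of $\sC$. We call $\mu$ \emph{nondegenerate} if $\sC_0=\{0\}$. For a K-measure, this says that no nontrivial character is almost surely constant. If $\sA=\Z_{/p}$ with $p$ prime, it says that $h(\mu)>0$ (see Lemma \ref{L:prim}).

\section{Virtual Harmonic Mixing}\label{S:vhm}

A system $(Y,\nu,T)$ is \emph{uniformly sweeping out} (USO) if, for each $E\subset Y$ of positive measure and each $\eps>0$, there is $r$ such that
\[
\nu\Big(\bigcup_{t\in\dT}T^{-t}E\Big)>1-\eps\qquad\text{for all $\dT\subset\Lat$ with $\#\dT\geq r$.}
\]
This notion is due to Friedman \cite{Fri}. Mixing systems are USO, by Chebyshev's inequality. The converse is false \cite{Adams}. Our main result is:

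\begin{thm}\label{T:main}
Let $\sA$ be any finite abelian group, let $D\geq1$, and let $\mu$ be a measure on $\sA^\Lat$ which is mixing, or merely USO. For each $\eps>0$ there are a primitive $g\in\sR$ and $R<\infty$ such that, for all $u\in\sC$,
\[
\Big(|\widehat\mu(u)|\geq\eps\Big)\ \Longrightarrow\
\Big(gu\in v+\sC_0\text{ for some $v\in\sC$ with }\rank(v)\leq R\Big).
\]
\end{thm}

Say that $\mu$ is \emph{virtually harmonically mixing} (VHM) if, for each $\eps>0$, there are a primitive $g$ and $R<\infty$ such that $\rank(gu)>R$ implies $|\widehat\mu(u)|<\eps$. Harmonic mixing is the case $g=1$. If $S$ exceeds the diameter of the support of $g$, then $\rank(gu)\geq\rank_S(u)$. Thus VHM implies dispersion mixing.

\begin{cor}\label{C:dm}
Every nondegenerate USO measure is VHM, and hence dispersion mixing.\qed
\end{cor}

A uniformly mixing, harmonically bounded measure is a nondegenerate K-measure. So for stationary measures this contains \cite[Theorem 5.2]{PY3}.

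A sequence $(\Phi_j)$ of abelian cellular automata is \emph{diffusive} if $\rank(\chi\circ\Phi_j)\to\infty$ for every nontrivial character $\chi$. The $\Phi_j$ need not be powers of one automaton, or even commute. Let $\beta$ be the Bernoulli measure whose marginal is the average of the point mass at $0$ and the uniform distribution, so that $\widehat\beta(u)=2^{-\rank(u)}$.

\begin{thm}\label{T:rand}
For any sequence $(\Phi_j)$ of abelian cellular automata, the following are equivalent:
\begin{enumerate}
\item[\bf(a)] $(\Phi_j)$ is diffusive;
\item[\bf(b)] $\Phi_j\beta\to\eta$;
\item[\bf(c)] $\Phi_j\mu\to\eta$ for every nondegenerate USO measure $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
The formula for $\widehat\beta$ gives (b)$\Rightarrow$(a). Since $\beta$ is a nondegenerate K-measure, (c)$\Rightarrow$(b). Assume (a), and let $\Phi_j^*$ be the dual map on $\sC$, which is $\sR$-linear. If $u\neq0$ and $g$ is primitive, then $gu\neq0$, so $\rank(g\Phi_j^*u)=\rank(\Phi_j^*(gu))\to\infty$. Corollary \ref{C:dm} gives $\widehat\mu(\Phi_j^*u)\to0$.
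\end{proof}

\begin{example}
Let $\sA=(\Z_{/2})^2$, $D=1$ and $\Phi(\ba,\bb)=(\bb+\sigma\ba,\ \ba)$. It is shown in \cite{HST} that the whole sequence $(\Phi^n)$ is diffusive. Hence $\lim_{n\to\infty}\Phi^n\mu=\eta$ for every nondegenerate mixing measure $\mu$.
\end{example}

We end this section with the algebra needed for Theorem \ref{T:main}. A sequence $(u_j)$ in $\sC$ is \emph{diffuse} if $\rank(gu_j)\to\infty$ for every primitive $g$.

\begin{lemma}\label{L:seq}
$\mu$ is VHM iff $\widehat\mu(u_j)\to0$ for every diffuse sequence $(u_j)$.
\end{lemma}

\begin{proof}
`$\Rightarrow$' is clear. For `$\Leftarrow$', list the primitive polynomials as $g_1,g_2,\ldots$. If VHM fails for $\eps$, choose $u_j$ with $|\widehat\mu(u_j)|\geq\eps$ and $\rank(g_1\cdots g_ju_j)>j\prod_{i\leq j}\rank(g_i)$. Rank is submultiplicative, so $\rank(g_iu_j)>j$ for all $i\leq j$. Thus $(u_j)$ is diffuse.
\end{proof}

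\begin{lemma}\label{L:embed}
Let $\sN$ be a finitely generated $\sR$-module, killed by $\#\sA$, on which primitive polynomials act injectively. Then there are a finite abelian group $\sB$ killed by $\#\sA$, an embedding $\sN\subset\sC(\sB)$, and a primitive $g$ with $g\,\sC(\sB)\subset\sN$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the ring obtained from $\sR$ by inverting all primitive polynomials. Each element of $\Lambda$ is an integer times a unit, so $\Lambda$ is a principal ideal domain whose ideals are generated by integers. Hence $\Lambda\otimes\sN\cong\bigoplus_i\Lambda/q_i\Lambda$, for some divisors $q_i$ of $\#\sA$. This is $\Lambda\otimes\sC(\sB)$, where $\widehat\sB=\bigoplus_i\Z_{/q_i}$. Both $\sN$ and $\sC(\sB)$ embed in this module and are finitely generated over $\sR$. Now clear denominators.
\end{proof}

\begin{lemma}\label{L:rational}
Let $U^1,\ldots,U^r$ be fixed series. If $u_j=\sum_{i=1}^r x^{t_{ij}}U^i$ lies in $\sC$ for every $j$, then $(u_j)$ is not diffuse.
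\end{lemma}

\begin{proof}
Pass to a subsequence along which each difference $t_{ij}-t_{i'j}$ is constant or tends to infinity. After merging terms, we may assume that all differences with $i\neq i'$ tend to infinity.

Call a series $U$ \emph{rational} if $gU\in\sC$ for some primitive $g$. Let $v_i$ be the class of $U^i$ modulo rational series. By Lemma \ref{L:embed}, the module generated by the $v_i$ embeds in some $\sC(\sB)$. There we have $\sum_i x^{t_{ij}}v_i=0$, and for large $j$ the summands have disjoint supports. So every $v_i$ is zero. Choose one primitive $g$ with $gU^i\in\sC$ for all $i$. Then $\rank(gu_j)\leq\sum_i\rank(gU^i)$ is bounded.
\end{proof}

\section{Uniform Sweeping Out and the Pinsker Algebra}\label{S:sweep}

Factors of USO systems are USO. By splitting $\dT$ into $k$ large pieces, we also see that in a USO system, given $\nu(E)>0$, $k$ and $\eps$, every sufficiently large finite set $\dT$ satisfies
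\begin{equation}\label{E:visits}
\nu\{y\ ;\ T^ty\in E\text{ for at least $k$ elements }t\in\dT\}\ >\ 1-\eps .
\end{equation}

\begin{lemma}\label{L:sweep}
Let $(Y,\nu,T)$ be USO.
\begin{enumerate}
\item[\bf(a)] Let $\mathcal V$ be an $L^1$-precompact family of functions $Y\to[0,1]$ with $\inf_{v\in\mathcal V}\int v>0$. Then $\int\exp(-\sum_{i=1}^r v_i\circ T^{t_i})\,d\nu\to0$ as $r\to\infty$, uniformly over $v_i\in\mathcal V$ and distinct $t_i\in\Lat$.
\item[\bf(b)] If $(Y',\nu',T')$ is USO, then so is the product system.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\eps>0$ and $v$ in the closure of $\mathcal V$. Apply (\ref{E:visits}) to a set $\{v\geq c\}$ of positive measure, with $c>0$. This gives $r(v)$ such that the integral is less than $2\eps$ when $r=r(v)$ and all $v_i=v$. It remains below $3\eps$ if $\|v_i-v\|_1<\eps/r(v)$ for all $i$. Cover $\mathcal V$ by finitely many such balls. If $r$ is large, then one of them, with centre $v$, contains $v_i$ for $r(v)$ indices $i$. Discard the other terms.

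(b) Let $E\subset Y\times Y'$ have positive measure, with sections $E_y\subset Y'$. The measure algebra of $Y'$ is separable, so the essential range of $y\mapsto E_y$ contains a set $G$ with $\nu'(G)>0$. Choose $k$ so that any $k$ translates of $G$, by distinct elements, cover measure $1-\eps$. The set $E':=\{y;\ \nu'(E_y\triangle G)<\eps/k\}$ has positive measure. If $T^ty\in E'$ for $k$ elements $t\in\dT$, then the section of $\bigcup_{t\in\dT}(T\times T')^{-t}E$ at $y$ has measure at least $1-2\eps$. Now apply (\ref{E:visits}) to $E'$.
\end{proof}

Let $\mu$ be any measure on $\sA^\Lat$. For an order $\prec$, and for $\xi\in\mathbb R^D\setminus\{0\}$ and $s\in\mathbb R$, define
\[
\sF_{\prec}:=\sigma(a_m;\ m\prec0)\vee\Pi,\qquad
\sF(\xi,s):=\sigma(a_m;\ \xi\cdot m<s)\vee\Pi .
\]
The next lemma is standard, and we include its short proof.

\begin{lemma}\label{L:tail}
{\bf(a)} $\bigcap_s\sF(\xi,s)=\Pi$.

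{\bf(b)} As $|t|\to\infty$, we have $\|\e(\varphi\cdot\psi\circ\sigma^t)-\e(\varphi)\cdot\e(\psi)\circ\sigma^t\|_1\to0$, uniformly for $\varphi,\psi$ in any precompact subset of $L^2$.
\end{lemma}

\begin{proof}
(a) The intersection $\mathcal Z$ is invariant. Choose an order such that $\xi\cdot m<0$ implies $m\prec0$. Then $\Pi\subset\mathcal Z\subset\sF_\prec$, so (\ref{E:past}) gives $h(\mathcal Z)=h(\Pi)=0$.

(b) The expression is bilinear and bounded uniformly in $t$. So it suffices to treat one $\varphi$ with $\e(\varphi)=0$, and one $\psi$ depending on finitely many coordinates. Given $s$, if $|t|$ is large, then $\psi\circ\sigma^t$ is $\sF(\xi,s)$-measurable for one of the $2D$ signed coordinate vectors $\xi$. The norm is then at most $\|\E[\varphi\mid\sF(\xi,s)]\|_2\,\|\psi\|_2$. By (a), this tends to $0$ as $s\to-\infty$.
\end{proof}

\begin{lemma}\label{L:square}
If $\mu$ is USO, then so is its relatively independent square $\mu\times_\Pi\mu$.
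\end{lemma}

\begin{proof}
Lemma \ref{L:tail}(b) passes to the square, with $\e$ still denoting conditioning on $\Pi$: it is immediate for bounded product functions, and these span a dense subspace.

Let $E$ have positive measure in the square. For distinct $t_1,\ldots,t_r$, put $X:=\sum_i1_E\circ\sigma^{t_i}$ and $Q:=\e(X)$. Then
\[
Q^2\,\e(1_{\{X=0\}})\ \leq\ \e\big((X-Q)^2\big)\ \leq\ Q+\Delta,
\]
where $\Delta$ is the sum of the absolute conditional covariances of distinct terms. Hence, for $K\geq1$,
\[
\mathsf{Prob}[X=0]\ \leq\ \mathsf{Prob}[Q<K]+1/K+\textstyle\int\Delta .
\]
Take $K$ large. The first term is then small for large $r$, by Lemma \ref{L:sweep}(a). For this $r$, the last term is small if the $t_i$ are far apart. Every sufficiently large finite set contains $r$ such points.
\end{proof}

\section{Measures of Large Entropy}\label{S:large}

This section contains the central step:

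\begin{prop}\label{P:large}
Suppose that $h(\mu)>\log(\#\sA/2)$, and that $g(\sigma)\mu$ is USO for some primitive $g$. Then $\mu$ is VHM.
\end{prop}

We do not assume that $\mu$ itself is ergodic.

\paragraph{Predicting one coordinate:}
For an order $\prec$ and a nonzero $\alpha\in\widehat\sA$, define
\begin{equation}\label{E:rho}
\rho:=\E[\alpha(a_0)\mid\sF_\prec],\qquad Z:=\overline{\alpha(a_0)}\,\rho,\qquad w:=1-\e(|\rho|^2).
\end{equation}
Then $\e(Z)=\e(|Z|^2)=1-w$. Let $\mathcal W$ be the family of all these functions $w$.

\begin{lemma}\label{L:prim}
Let $\mu$ be any measure and let $g$ be primitive. Then $h(g(\sigma)\mu)=h(\mu)$, and each $|\rho|$ is a measurable function of $g(\sigma)\ba$. Also, $h(gu)=h(u)$ for all $u\in\sC$.
\end{lemma}

\begin{proof}
Let $q=\#\sA$. For each prime $p\mid q$, choose $g_p\equiv g\pmod p$ whose nonzero coefficients are all coprime to $q$. Then $g_p^q\equiv g^q$ modulo the full power of $p$ in $q$. Hence $G:=\prod_p g_p^q$ is a multiple of $g$ modulo $q$, and $\bz:=G(\sigma)\ba$ is a factor of $g(\sigma)\ba$.

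Fix an order, and multiply $G$ by a monomial so that its largest exponent is $0$. Then
\[
z_m=c\,a_m+(\text{a combination of nearby $a_{m'}$ with $m'\prec m$}),
\]
with $c$ coprime to $q$. So on a box, $\ba$ is determined by $\bz$ on that box and by $\ba$ on a surrounding layer of bounded width. Thus $\bz$, and therefore $g(\sigma)\ba$, has entropy $h(\mu)$. By (\ref{E:past}),
\[
H(z_0\mid\bz_{\prec0})=h(\mu)=H(a_0\mid\sF_\prec)=H(z_0\mid\sF_\prec).
\]
Since $\bz_{\prec0}$ is $\sF_\prec$-measurable, the conditional law of $z_0$ given $\sF_\prec$ is a function of $\bz_{\prec0}$. The function $|\rho|$ is the modulus of a Fourier coefficient of this law.

For the last assertion, apply the first to the $\Z_{/q}$-valued process $(\chi_u\circ\sigma^t)_t$.
\end{proof}

For the rest of this section, $\mu$ is as in Proposition \ref{P:large}.

\begin{lemma}\label{L:innov}
{\bf(a)} As $\prec$ and $\alpha$ vary, the functions $\rho$ and $Z$ form precompact subsets of $L^2$.

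{\bf(b)} There are $\delta_r\to0$ such that $\int\exp(-\sum_{i=1}^rw_i\circ\sigma^{t_i})\,d\mu\leq\delta_r$ for all $w_i\in\mathcal W$ and all distinct $t_i$.
\end{lemma}

\begin{proof}
(a) Identifying an order with its set of negative elements makes the orders a compact subset of $\{0,1\}^\Lat$. The functions
\[
H_n(\prec):=H(a_0\mid a_m;\ m\prec0,\ |m|\leq n)
\]
are continuous, and decrease to the constant $h(\mu)=H(a_0\mid\sF_\prec)$. By Dini's theorem they converge uniformly. Let $\rho_n$ be the expectation of $\alpha(a_0)$ given these finitely many coordinates. Pinsker's inequality gives $\|\rho-\rho_n\|_2^2\leq2(H_n(\prec)-h(\mu))$. For each $n$ there are only finitely many functions $\rho_n$, so (a) follows.

(b) The kernel of $\alpha$ has at most $\#\sA/2$ elements, so
\[
H(\alpha(a_0)\mid\sF_\prec)\ \geq\ h(\mu)-\log(\#\sA/2)\ >\ 0 .
\]
By Fano's inequality, $\int(1-|\rho|^2)=\|\alpha(a_0)-\rho\|_2^2$ is therefore bounded away from $0$. By (a) and Lemma \ref{L:prim}, the functions $v=1-|\rho|^2$ form a precompact family on the USO factor $g(\sigma)\mu$. So Lemma \ref{L:sweep}(a) applies to them. Since $w=\e(v)$, Jensen's inequality transfers the bound to $\mathcal W$.
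\end{proof}

\paragraph{Frequencies and vertices:}
Let $\Omega\subset\mathbb R^D\setminus\{0\}$ be an open ball. For a series $U$, let $U^{\xi,s}$ be its restriction to $\{m;\ \xi\cdot m\geq s\}$, extended by zero. A function $\varphi$ with $|\varphi|\leq1$ has \emph{frequency $U$ on $\Omega$} if, for all $\xi\in\Omega$ and $s\in\mathbb R$,
\[
U^{\xi,s}\text{ has finite support,\quad and\quad}\varphi\cdot\overline{\chi_{U^{\xi,s}}}\ \text{ is $\sF(\xi,s)$-measurable.}
\]
For example, $\chi_u$ has frequency $u$. Frequencies add under multiplication, change sign under conjugation, and are multiplied by $x^t$ under composition with $\sigma^t$. By Lemma \ref{L:tail}(a), having frequency $0$ means being $\Pi$-measurable. In particular, if $\varphi$ has a frequency, then $|\varphi|$ is $\Pi$-measurable.

Call $\xi$ \emph{generic} if its coordinates are rationally independent. A generic $\xi$ defines an order. If $U\neq0$ is as above and $\xi\in\Omega$ is generic, then $m\mapsto\xi\cdot m$ has a unique maximizer on $\supp U$. We call these maximizers the \emph{vertices} of $U$ (on $\Omega$).

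Suppose $\varphi$ has frequency $U$, and let $t$ be the vertex given by $\xi$. Define $Z,w$ by (\ref{E:rho}), using the order of $\xi$ and $\alpha=U_t$. Then $\varphi$ is $\alpha(a_t)$ times an $\sF(\xi,\xi\cdot t)$-measurable function. Hence $\E[\varphi\mid\sF(\xi,\xi\cdot t)]=\varphi\cdot Z\circ\sigma^t$. Conditioning on $\Pi$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{E:vertex}
\e(\varphi)=\e(\varphi\cdot Z\circ\sigma^t)\qquad\text{and}\qquad|\e(\varphi)|^2\leq1-w\circ\sigma^t .
\end{equation}

\begin{lemma}\label{L:vertices}
For each $\eps>0$ there is $V<\infty$ such that, if $\varphi$ has frequency $U$ on $\Omega$ and $\|\e(\varphi)\|_2\geq\eps$, then $U$ has at most $V$ vertices.
\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_r$ be distinct vertices, with associated functions $Z_i,w_i$. Put
\[
Y_i:=(Z_i-\e(Z_i))\circ\sigma^{t_i},\qquad Q:=\sum_iw_i\circ\sigma^{t_i},\qquad\Delta:=\sum_{i\neq k}|\e(Y_i\overline{Y_k})| .
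\]
Then
\[
|\e(\varphi)|^2Q^2\ \underset{(*)}{=}\ \Big|\e\Big(\varphi\sum_iY_i\Big)\Big|^2\ \leq\ \e\Big(\Big|\sum_iY_i\Big|^2\Big)\ \underset{(\dagger)}{\leq}\ Q+\Delta .
\]
Here $(*)$ holds because (\ref{E:vertex}) gives $\e(\varphi Y_i)=\e(\varphi)\cdot w_i\circ\sigma^{t_i}$, and $(\dagger)$ holds because $\e(|Y_i|^2)=(w_i-w_i^2)\circ\sigma^{t_i}$. Lemma \ref{L:innov}(b) gives $\mu\{Q<K\}\leq\exp(K)\delta_r$. Thus, for any $K\geq1$,
\[
\eps^2\ \leq\ 1/K+\exp(K)\,\delta_r+\textstyle\int\Delta .
\]
Choose $K$ and then $r$ so that the first two terms are each less than $\eps^2/3$. By Lemmas \ref{L:tail}(b) and \ref{L:innov}(a), there is $L$, independent of $\varphi$, such that $\int\Delta<\eps^2/3$ whenever the $t_i$ are at mutual distance at least $L$. So $U$ cannot have $r$ vertices this far apart. This bounds the number of vertices.
\end{proof}

When there are few vertices, one of them is sharp, and near a sharp vertex we can pass to a limit. Below, $o(1)$ denotes a sequence of functions tending to $0$ in $L^2$.

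\begin{lemma}\label{L:peel}
Let $\varphi_j$ have frequency $U_j\neq0$ on $\Omega$, with $\liminf_j\|\e(\varphi_j)\|_2>0$. After passing to a subsequence, there are a ball $\Omega'\subset\Omega$, a series $U$, a function $w\in\mathcal W$, points $t_j\in\supp U_j$, and functions $\varphi_j'$ such that:
\begin{enumerate}
\item[\bf(a)] $\varphi_j'$ has frequency $U_j':=U_j-x^{t_j}U$ on $\Omega'$;
\item[\bf(b)] $\xi\cdot m<\xi\cdot t_j$ for all $\xi\in\Omega'$ and $m\in\supp U_j'$;
\item[\bf(c)] $|\e(\varphi_j)|\leq(1-w\circ\sigma^{t_j})^{1/2}\,|\e(\varphi_j')|+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:vertices}, we may assume that each $U_j$ has at most $V$ vertices. Almost every $\xi$ is generic, so there is a vertex $t_j$ for which the convex set
\[
\{\xi\in\Omega\ ;\ \xi\cdot m\leq\xi\cdot t_j\text{ for all }m\in\supp U_j\}
\]
has volume at least $\mathrm{vol}(\Omega)/V$. Convex subsets of $\Omega$ with volume bounded below have inradius bounded below. So, along a subsequence, all these sets contain one open ball $\Omega'$.

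By translating each $\varphi_j$, we may assume $t_j=0$. Then every $U_j$ is supported in the cone
\[
\Gamma:=\{m\in\Lat\ ;\ \xi\cdot m\leq0\text{ for all }\xi\in\Omega'\}.
\]
Since $\Omega'$ is open, each $\xi\in\Omega'$ satisfies $\xi\cdot m\leq-c_\xi|m|$ on $\Gamma$, for some $c_\xi>0$. Pass to a subsequence along which $U_j$ converges pointwise to a series $U$, with the (nonzero) coefficient at $0$ independent of $j$. Then (b) holds, $0$ is a vertex of $U$ on $\Omega'$, and
\begin{equation}\label{E:stable}
\text{for each $\xi\in\Omega'$ and $s\in\mathbb R$,}\qquad U_j^{\xi,s}=U^{\xi,s}\quad\text{for all large $j$.}
\end{equation}

Consider the functions of frequency $U$ on $\Omega'$. Any of them can be divided by its modulus, where this is nonzero, and countably many can be patched together along disjoint sets of $\Pi$. By exhaustion, there is one such function $\psi$, with $|\psi|=1_B$ and $B\in\Pi$, such that all the others vanish off $B$.

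By (\ref{E:stable}), every weak $L^2$ limit point of $\varphi_j\overline{\e(\varphi_j)}$ has frequency $U$ on $\Omega'$, and so vanishes off $B$. Therefore
\begin{equation}\label{E:offB}
\int_{B^c}|\e(\varphi_j)|^2\,d\mu\ =\ \int_{B^c}\varphi_j\,\overline{\e(\varphi_j)}\,d\mu\ \longrightarrow\ 0 .
\end{equation}
Set $\varphi_j':=\varphi_j\overline\psi$. This satisfies (a). Fix $\xi\in\Omega'$. By (\ref{E:stable}), $\varphi'_j$ is $\sF(\xi,s_j)$-measurable for some $s_j\to-\infty$. Thus
\[
1_B\,\e(\varphi_j)=\e(\psi\varphi_j')=\e\big(\E[\psi\mid\sF(\xi,s_j)]\,\varphi_j'\big)\underset{(*)}{=}\e(\psi)\,\e(\varphi_j')+o(1),
\]
where $(*)$ is by Lemma \ref{L:tail}(a) and reverse martingale convergence. Finally, (\ref{E:vertex}) gives $|\e(\psi)|^2\leq1-w$ for some $w\in\mathcal W$. Together with (\ref{E:offB}), this proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:large}]
If $\mu$ is not VHM, then Lemma \ref{L:seq} yields $\eps>0$ and a diffuse sequence $(u_j)$ with $\|\e(\chi_{u_j})\|_2\geq|\widehat\mu(u_j)|\geq\eps$. Choose $r$ with $\delta_r<\eps^2$.

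Starting from $\varphi_j=\chi_{u_j}$ and any ball $\Omega$, apply Lemma \ref{L:peel} $r$ times in succession, passing to a subsequence each time. We check that this is possible. After $k<r$ steps, the current frequency has the form
\[
u_j-\sum_{i=1}^kx^{t_{ij}}U^i .
\]
It is nonzero for all large $j$, by Lemma \ref{L:rational}. By part (c), the conditional expectations of the current functions still have norm at least $\eps/2$ for large $j$.

By part (b), the points $t_{1j},\ldots,t_{rj}$ are distinct. Part (c) and Lemma \ref{L:innov}(b) now give
\[
\eps^2\ \leq\ \limsup_j\int\prod_{i=1}^r(1-w_i\circ\sigma^{t_{ij}})\,d\mu\ \leq\ \delta_r,
\]
which is a contradiction.
\end{proof}

\section{Entropy of Convolutions}\label{S:conv}

Convolution raises Fourier coefficients to a power, so it keeps large coefficients away from zero. To reach the range of Proposition \ref{P:large}, we need the following counterpart of the Convolution Theorem of \cite{LMP}.

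\begin{prop}\label{P:conv}
If $\mu$ is nondegenerate, then $h(\mu^{*k})\to\log\#\sA$ as $k\to\infty$.
\end{prop}

\begin{proof}
For a finite subgroup $W\subset\sC$, let $H(W)$ be the Shannon entropy of the family $(\chi_u)_{u\in W}$. Let $\dB:=\{0,\ldots,n-1\}^D$.

\begin{claim}\label{C1}
$h_0:=\inf_{u\neq0}h(u)$ is positive.
\end{claim}

Suppose $u_j\neq0$ and $h(u_j)\to0$. Integer multiples of $u_j$ have no more entropy than $u_j$, so we may assume that all $u_j$ have the same prime order $p$. They then lie in a vector space of finite dimension $d$ over $\F_p(x_1,\ldots,x_D)$. The spans of $\{u_j;\ j\geq J\}$ decrease with $J$, so they are constant from some $J_0$ on. Thus, for every $J\geq J_0$, there is a primitive $g$ such that $gu_{J_0}$ is an $\sR$-combination of at most $d$ of the $u_j$ with $j\geq J$. By Lemma \ref{L:prim},
\[
h(u_{J_0})=h(gu_{J_0})\leq d\sup_{j\geq J}h(u_j).
\]
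Hence $h(u_{J_0})=0$, contrary to nondegeneracy.\hfill$\diamond$

\begin{claim}\label{C2}
Let $\lambda:=h_0/\log\#\sA$. Then $H(W)\geq\lambda\log\#W$ for every finite subgroup $W$.
\end{claim}

The function $F(W):=H(W)-\lambda\log\#W$ is translation-invariant and submodular:
\[
F(V+W)+F(V\cap W)\leq F(V)+F(W).
\]
Suppose $F(W)<0$, and take $W$ minimal with this property. List $\dB$ in lexicographic order as $t_1,t_2,\ldots$, and let $V_k:=\sum_{i\leq k}x^{t_i}W$. The largest site used by $x^{t_{k+1}}W$ is not used by $V_k$. So $V_k\cap x^{t_{k+1}}W$ is a proper subgroup of $x^{t_{k+1}}W$, and by minimality $F$ is nonnegative on it. Hence $F(V_{k+1})\leq F(V_k)+F(W)$.

The final group $V$ therefore has $F(V)\leq n^DF(W)$. On the other hand, $V$ contains the $\dB$-translates of a nonzero character, so $H(V)\geq n^Dh_0$. Also $\log\#V\leq(n^D+o(n^D))\log\#\sA$. Thus $F(V)\geq-o(n^D)$, a contradiction for large $n$.\hfill$\diamond$

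\medskip
Let $\dP:=\bigcup_{t\prec0}(\dB+nt)$, for the lexicographic order. Applying (\ref{E:past}) to the action of $n\Lat$ gives $H(\ba_\dB\mid\ba_\dP)=n^Dh(\mu)$, and likewise for any other measure. Let $W_n$ be the group of those $u$ supported in $\dB$ for which $\chi_u$ is almost surely a function of $\ba_\dP$. By Claim \ref{C2},
\[
\lambda\log\#W_n\ \leq\ H(W_n)\ \leq\ H(\ba_\dB)-H(\ba_\dB\mid\ba_\dP)\ =\ o(n^D).
\]

Let $\bb$ be the sum of $k$ independent $\mu$-random configurations, and let $\mathcal G$ be generated by their restrictions to $\dP$. For $u$ supported in $\dB$, independence gives
\[
\big\|\E[\chi_u(\bb)\mid\mathcal G]\big\|_2^2=\theta_u^k,\qquad\text{where }\theta_u:=\big\|\E[\chi_u\mid\ba_\dP]\big\|_2^2 .
\]
Here $\theta_u<1$ unless $u\in W_n$. Any probability vector $(q_i)$ has entropy at least $-\log\sum q_i^2$. So Parseval's identity and Jensen's inequality yield
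\[
n^Dh(\mu^{*k})\ \geq\ H(\bb_\dB\mid\mathcal G)\ \geq\ n^D\log\#\sA-\log\sum_u\theta_u^k .
\]
As $k\to\infty$ the sum tends to $\#W_n$. Divide by $n^D$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\sN:=\sC/\sC_0$. We may assume $\sN\neq0$. Let $(\ba,\ba')$ have law $\mu\times_\Pi\mu$, and let $\nu$ be the law of $\ba-\ba'$. Then
\[
\widehat\nu(u)=\|\e(\chi_u)\|_2^2\geq|\widehat\mu(u)|^2,
\]
and $\widehat\nu=1$ on $\sC_0$. So $\nu$ is a measure on the dual group $\widehat\sN\subset\sA^\Lat$. It is USO by Lemma \ref{L:square}. If $u\notin\sC_0$, then the process generated by $\chi_u(\ba-\ba')$ has positive entropy. Indeed, its entropy relative to $\ba'$ equals that of $\chi_u(\ba)$ relative to $\Pi$, which is $h(u)$.

By Lemma \ref{L:prim}, primitive polynomials act injectively on $\sN$. Lemma \ref{L:embed} gives a group $\sB$ and a primitive $g_0$ with $g_0\,\sC(\sB)\subset\sN\subset\sC(\sB)$. Let $\pi:\sB^\Lat\to\widehat\sN$ be the dual surjection. Let $\widetilde\nu$ be the unique $\ker\pi$-invariant measure with $\pi\widetilde\nu=\nu$. It is stationary. It is also nondegenerate, because $g_0$ maps nonzero elements of $\sC(\sB)$ to nonzero elements of $\sN$.

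By Proposition \ref{P:conv}, some $\kappa:=\widetilde\nu^{*k}$ has $h(\kappa)>\log(\#\sB/2)$. The map $g_0(\sigma)$ factors through $\pi$, so $g_0(\sigma)\kappa$ is a factor of $\nu^{*k}$. Hence it is USO, by Lemma \ref{L:sweep}(b). Proposition \ref{P:large} now says that $\kappa$ is VHM. Let $g_1,R_1$ be the corresponding data for $\eps^{2k}$.

Suppose $|\widehat\mu(u)|\geq\eps$, and let $\bar u\in\sN$ be the class of $u$. Then $\widehat\kappa(\bar u)=\widehat\nu(u)^k\geq\eps^{2k}$, so $g_1\bar u$ has rank at most $R_1$ in $\sC(\sB)$. Thus $g_0g_1\bar u$ is a sum of at most $R_1$ translates of elements of the finite set $g_0\widehat\sB\subset\sN$. Lifting this finite set to $\sC$ proves the theorem, with $g=g_0g_1$.
\end{proof}

\section{Randomizing Times}\label{S:times}

An LCA $\Phi=f(\sigma)$ is \emph{nontrivial} if $f$ has at least two terms modulo each prime $p\mid\#\sA$. For each such $p$, factor
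\[
f\equiv(\text{monomial})\cdot\prod_i\pi_i^{e_i}\pmod p,
\]
where $e_i\geq1$ and the $\pi_i$ are pairwise nonassociate irreducibles of $\sR/p\sR$. Let $s_p(n)$ be the sum of the base-$p$ digits of $n$. A sequence of times $(n_j)$ is \emph{digit-rich} if
\[
\sum_i s_p(e_in_j+c_i)\ \longrightarrow\ \infty\qquad\text{for every $p\mid\#\sA$ and every choice of integers $c_i\geq0$.}
\]
For example, if $\Phi=1+\sigma$ and $\sA=\Z_{/2}$, this means that $s_2(n_j+c)\to\infty$ for each $c\geq0$.

\begin{thm}\label{T:times}
Let $\Phi=f(\sigma)$ be a nontrivial LCA.
\begin{enumerate}
\item[\bf(a)] Let $\mu$ be USO and let $u\notin\sC_0$. Then $\widehat{\Phi^{n_j}\mu}(u)\to0$ along every digit-rich sequence. For each $\eps>0$ there is $R$ such that only $O((\log N)^R)$ times $n<N$ satisfy $|\widehat{\Phi^n\mu}(u)|\geq\eps$.
\item[\bf(b)] $\Phi^{n_j}\mu\to\eta$ for all nondegenerate USO measures $\mu$ iff $(n_j)$ is digit-rich.
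\item[\bf(c)] Let $\sA=\Z_{/2}$ or $\Z_{/3}$. Let $\mu\neq\eta$ be any one measure which has positive entropy and is mixing of all orders. Then $\Phi^{n_j}\mu\to\eta$ iff $(n_j)$ is digit-rich.
\end{enumerate}
\end{thm}

The count in (a) shows that nondegenerate USO measures are asymptotically randomized, even when time is restricted to the primes or to the values of a nonconstant polynomial.

Part (a) also applies to subgroup shifts, the setting of \cite{MMPY}. Suppose a K-measure $\mu$ is carried by a subgroup shift $G$, and by no coset of a smaller one. Then $\sC_0$ is the annihilator of $G$. So $\Phi^{n_j}\mu$ tends to the Haar measure of $G$ along every digit-rich sequence.

We will use the weight inequality of Massey, Costello and Justesen \cite{MCJ}, in several variables.

\begin{lemma}\label{L:mcj}
If an irreducible $\pi\in\sR/p\sR$ divides $P\neq0$ exactly $m$ times, then $\rank(P)>s_p(m)$.
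\end{lemma}

\begin{proof}
Some variable, say $x=x_1$, occurs in $\pi$ with two different exponents. By Gauss's lemma, $\pi$ stays irreducible over $\F_p(x_2,\ldots,x_D)$, and still divides $P$ exactly $m$ times. A nonzero root of $\pi$ has multiplicity $p^b$ in $\pi$, for some $b\geq0$. Its multiplicity in $P$ is $mp^b$, which has the same digit sum as $m$. After rescaling $x$, it therefore suffices to show that a polynomial $P(x)$ over a field of characteristic $p$, with a zero of order exactly $m$ at $1$, has more than $s_p(m)$ terms.

We induct on $m$, the case $m=0$ being clear. Write $P=\sum_{i<p}x^iP_i(x^p)$. Let $k$ be the least order of a $P_i$ at $1$, and put $P_i=(x-1)^kQ_i$. Then
\[
P/(x-1)^{pk}\ \equiv\ \sum_{i<p}Q_i(1)x^i\pmod{(x-1)^p}.
\]
The right side is nonzero, so it has some order $r<p$ at $1$, and $m=pk+r$. Thus $\sum_iQ_i(1)i^\ell=0$ for $0\leq\ell<r$. By the Vandermonde determinant, at least $r+1$ of the $Q_i(1)$ are nonzero. Applying the induction hypothesis to these $P_i$ gives $\rank(P)\geq(r+1)(s_p(k)+1)>s_p(m)$.
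\end{proof}

\begin{proof}[Proof of Theorem \ref{T:times}]
(a) Take $g$ from Theorem \ref{T:main}. By Lemma \ref{L:embed}, there is an $\sR$-linear map $\iota:\sC\to\sC(\sB)$ with kernel $\sC_0$. It increases ranks by at most a constant factor. Let $u':=\iota(gu)$, which is nonzero. Then there is $R$ such that $|\widehat\mu(f^nu)|\geq\eps$ implies $\rank(f^nu')\leq R$.

Some integer multiple of $u'$ has prime order $p\mid\#\sA$. Regard it as a vector over $\sR/p\sR$, let $P$ be a nonzero entry, and let $c_i$ be the multiplicity of $\pi_i$ in $P$. For each $n$ as above, Lemma \ref{L:mcj} gives
\[
s_p(e_in+c_i)<\rank(f^nP)\leq\rank(f^nu')\leq R\qquad\text{for all $i$.}
\]
Both assertions follow.

(b) One direction is (a). Conversely, suppose $\sum_is_p(e_in_j+c_i)$ is bounded along a subsequence. Let $u:=(\prod_i\pi_i^{c_i})\alpha$, where $\alpha\in\widehat\sA$ has order $p$. The Frobenius identity gives $\rank(\pi^m)\leq\rank(\pi)^{s_p(m)}$. So $\rank(f^{n_j}u)$ is bounded along the subsequence, and $\Phi^{n_j}\beta\not\to\eta$.

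(c) Again one direction is (a). For the other, continue with the subsequence and the character $u$ from (b), identifying $\sC$ with $\sR/p\sR$. A $p$-adic limit of nonnegative integers with bounded digit sum is a nonnegative integer. So along a further subsequence, $e_in_j+c_i=b_i+q_jm_{ij}$, where the $b_i\geq0$ are fixed, the $q_j\to\infty$ are powers of $p$, and $s_p(m_{ij})$ is bounded.

Let $P:=\prod_i\pi_i^{b_i}$. Up to a monomial, $f^{n_j}u$ equals $P\cdot Q_j(x^{q_j})$, and we may assume that $Q_j$ has a fixed number $r$ of terms. Since $h(P(\sigma)\mu)\leq h(\mu)<\log p$, there is $v\neq0$ with $\widehat\mu(vP)\neq0$. All nonzero coefficients mod $p$ are $\pm1$, so multiple mixing gives $|\widehat\mu(f^{n_j}uv)|\to|\widehat\mu(vP)|^r>0$.
\end{proof}

Lemma \ref{L:mcj} also combines with the digit-gap argument of \cite[\S4]{PY3} to remove the bipartite hypothesis from \cite[Theorem 4.1]{PY3}. Thus, on the alphabets considered there, the main theorem of \cite{PY3} applies to every nontrivial LCA and every dispersion mixing measure.

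\begin{prop}
If $\sA=(\Z_{/p})^d$, then every nontrivial LCA $f(\sigma)$ is dispersive: for each $u\neq0$ and each $S$, \ $\rank_S(f^nu)\to\infty$ along a set of density one.
\end{prop}

\begin{proof}
Choose $\ell$ with $p^\ell\geq2\diam\supp f$, and $k_0\geq\ell$ with $p^{k_0}\geq2(S+\diam\supp u)$. Suppose the digits of $n$ in positions $k-\ell,\ldots,k-1$ vanish, for some $k\geq k_0$. Then $n=r+p^km$ with $r<p^{k-\ell}$, and $f^nu=f^m(x^{p^k})\cdot f^ru$. The support of $f^ru$ has diameter at most $p^k-S$. Hence
\[
\rank_S(f^nu)\geq\rank(f^m\bmod p)>s_p(e_1m).
\]
The density of the $n$ having such a gap with $k\leq K$ tends to $1$ as $K\to\infty$. For each fixed $k$, the digit sum $s_p(e_1\lfloor n/p^k\rfloor)$ tends to infinity in density.
\end{proof}

\section{Uniform Sweeping Out is Necessary}\label{S:nec}

A \emph{factor measure} of a system $(Y,\nu,T)$ is the image of $\nu$ under an equivariant measurable map into some $\sA^\Lat$.

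\begin{thm}
Let $(Y,\nu,T)$ be an ergodic system of positive entropy, and let $p$ be prime. The following are equivalent:
\begin{enumerate}
\item[\bf(a)] The system is USO.
\item[\bf(b)] Every nondegenerate factor measure is VHM.
\item[\bf(c)] Every diffusive sequence of LCA sends every positive-entropy factor measure on $(\Z_{/p})^\Lat$ to $\eta$.
\item[\bf(d)] Every positive-entropy factor measure on $(\Z_{/p})^\Lat$ is dispersion mixing.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) is Corollary \ref{C:dm}, and (b)$\Rightarrow$(c) follows as in Theorem \ref{T:rand}.

(c)$\Rightarrow$(d). If $(u_j)$ is diffuse in $\sC=\sR/p\sR$, then the automata $u_j(\sigma)$ form a diffusive sequence. So $\widehat\mu(u_j)\to0$, and $\mu$ is VHM by Lemma \ref{L:seq}.

(d)$\Rightarrow$(a). Suppose the system is not USO. Then there are $E$ with $\nu(E)>0$, a number $\delta>0$, and arbitrarily large finite sets $\dT$ with $\nu(\bigcup_{t\in\dT}T^{-t}E)\leq1-\delta$. Passing to subsets, we may take the points of $\dT$ at mutual distance at least $S$, for any given $S$.

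The translates of $E$ cover $Y$, and the entropy is positive. So some measurable $E'\subset E$ lies outside the Pinsker algebra. The law $\mu$ of $a_m:=1_{E'}(T^my)\in\Z_{/p}$ then has positive entropy. The average of $\widehat\mu(u)$ over all $u$ supported in $\dT$ equals $\mu[\ba_\dT=0]\geq\delta$. For fixed $R$, the proportion of these $u$ with $\rank(u)\leq R$ tends to $0$ as $\#\dT\to\infty$. So some $u$ has $\rank_S(u)=\rank(u)>R$ and $|\widehat\mu(u)|\geq\delta/2$. Thus $\mu$ is not dispersion mixing.
\end{proof}

\begin{example}
Weak mixing is not enough in Theorem \ref{T:times}, even for $\Phi=1+\sigma$ on $(\Z_{/2})^\Z$. There is a weakly mixing transformation $T$ which is rigid along $(2^k)$ \cite{BJLR}. Let $\nu(E)=1/2$, and choose $k_1<k_2<\cdots$ with $\nu(E\triangle T^{-2^{k_i}}E)<4^{-i}$. Let $\mu$ be the law of $a_m=1_E(T^my)\,\omega_m$, where the $\omega_m$ are independent fair bits, independent of $y$. This measure is weakly mixing and has positive entropy.

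The times $n_j:=\sum_{j<i\leq2j}2^{k_i}$ are digit-rich. But $\widehat\mu((1+x)^{n_j})$ is the probability that $T^my\notin E$ for all $2^j$ subsums $m$ of $n_j$, and this is at least $\frac12-2^j4^{-j}$.
\end{example}

\section{Nonrandomization of a Zero-Entropy Measure}\label{S:zero}

Some zero-entropy measures are asymptotically randomized \cite[\S8]{PY3}. One might hope that every mixing measure is, unless some nontrivial character is almost surely constant. This is false. Let $\sA=\Z_{/2}$, $D=1$ and $\Phi=1+\sigma$, and put
\[
A_N(\mu):=\frac1N\sum_{n<N}(\Phi^n\mu)[a_0=1].
\]
If $\Phi$ asymptotically randomizes $\mu$, then $A_N(\mu)\to1/2$.

\begin{thm}\label{T:zero}
There is a measure $\mu$ which is mixing of all orders, with $\mu[a_0=1]=1/2$ and $\liminf_NA_N(\mu)=0$.
\end{thm}

This measure has zero entropy, by Theorem \ref{T:times}. No nontrivial character is almost surely constant. Otherwise $\mu$ would be carried by the finitely many solutions of a recurrence, and mixing would make it a point mass.

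Call a measure \emph{finitely coded} if it is the law of $a_m=F(\omega_m,\ldots,\omega_{m+B})$, where the $\omega_m$ are independent and uniform on some $(\Z_{/2})^c$. Such measures are mixing of all orders. We will use the familiar fact that random polynomials of low degree simulate limited independence.

\begin{lemma}\label{L:code}
Let $\mu$ be finitely coded, let $k\geq1$ and let $\eps>0$. There are $N>k$ and a finitely coded $\mu'$ such that $A_N(\mu')<\eps$, and $\mu'$ has the same marginal as $\mu$ on every set of at most $k$ sites.
\end{lemma}

\begin{proof}
Let $d:=k(B+1)$. For a large integer $L$, set $K:=20L$ and $N:=2^{18L}$. Let $I:=\{0\leq r<2^K;\ s_2(r)\leq d\}$. By Lucas's Theorem, $\binom ir$ mod $2$ is the product of the binary digits of $i$ at the positions where $r$ has a $1$. So the functions
\[
P(i)=\sum_{r\in I}\gamma_r\binom ir,\qquad\gamma_r\in(\Z_{/2})^c,
\]
are the polynomials of degree at most $d$ in the first $K$ digits. By interpolation, a uniformly random $P$ takes independent uniform values at any $d$ points of $\{0,\ldots,2^K-1\}$.

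Independently for each site $s\in\Z$, choose a random such $P_s$, choose a uniform spare symbol, and mark $s$ with probability $2^{-19L}$. If the last marked site $s\leq m$ satisfies $m-s<2^K$, let $\omega_m':=P_s(m-s)$. Otherwise let $\omega'_m$ be the spare symbol at $m$. Let $\mu'$ be the law of $a'_m:=F(\omega'_m,\ldots,\omega'_{m+B})$. This measure is finitely coded. Given the marks, any $d$ of the $\omega'_m$ are independent and uniform, so $\mu'$ has the required marginals.

Now we use two identities, in which $\vee$ denotes bitwise `or':
\[
\binom{i+b}r=\sum_{\ell\leq b}\binom b\ell\binom i{r-\ell},\qquad\binom ir\binom i{r'}\equiv\binom i{r\vee r'}\pmod 2.
\]
The function $F$ is a polynomial in $c(B+1)$ bits, and $\#I\leq(K+1)^d$. Hence there is a set $J$, independent of $P$ and of size at most polynomial in $L$, such that $i\mapsto F(P(i),\ldots,P(i+B))$ is a combination of the $\binom ir$ with $r\in J$. Also, $\Phi$ sends the sequence $\binom ir$ to $\binom i{r-1}$, where a negative lower index gives zero.

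Let $-i$ be the last marked site at or before $0$. With probability $1-o(1)$ as $L\to\infty$, none of the sites $1,\ldots,N+B$ is marked, and $i+N+B<2^K$. On this event, for $n<N$, we have $(\Phi^n\ba')_0=0$ unless $\binom i{r-n}$ is odd for some $r\in J$. The first $2^K$ rows of Pascal's triangle contain $3^K$ odd entries, and each value of $i$ has probability at most $2^{-19L}$. Thus
\[
A_N(\mu')\ \leq\ o(1)+\#J\cdot\frac{3^{20L}}{2^{19L}\cdot2^{18L}}\ \longrightarrow\ 0,
\]
because $3^{20}<2^{37}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zero}]
Start with $\mu_1=\eta$ and $k_1=1$. Apply Lemma \ref{L:code} to $(\mu_j,k_j,1/j)$, and call the resulting measure and integer $\mu_{j+1}$ and $k_{j+1}$. The marginals stabilize, so $\mu_j$ converges to a measure $\mu$ which agrees with $\mu_j$ on \emph{every} set of at most $k_j$ sites, however widely spread.

Any finite list of cylinder sets involves at most $k_j$ sites in total, for some $j$. All joint probabilities of their translates are then the same under $\mu$ as under $\mu_j$. So $\mu$ is mixing of all orders, and $\mu[a_0=1]=1/2$. Finally, $A_N$ depends on only $N$ sites, so $A_{k_{j+1}}(\mu)=A_{k_{j+1}}(\mu_{j+1})<1/j$.
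\end{proof}

{\footnotesize
\begin{thebibliography}{MMPY06}
\bibitem[Ada93]{Adams} T. Adams. Uniformly sweeping out does not imply mixing. \emph{Illinois J. Math.} 37 (1993).
\bibitem[BJLR14]{BJLR} V. Bergelson, A. del Junco, M. Lema\'nczyk and J. Rosenblatt. Rigidity and non-recurrence along sequences. \emph{Ergodic Theory Dynam. Systems} 34 (2014).
\bibitem[Con72]{Conze} J.-P. Conze. Entropie d'un groupe ab\'elien de transformations. \emph{Z. Wahrsch. Verw. Gebiete} 25 (1972).
\bibitem[Fri83]{Fri} N. Friedman. Mixing on sequences. \emph{Canad. J. Math.} 35 (1983).
\bibitem[HMP86]{HMP} B. Host, J.-F. M\'ela and F. Parreau. Analyse harmonique des mesures. \emph{Ast\'erisque} 135--136 (1986).
\bibitem[HST20]{HST} B. Hellouin de Menibus, V. Salo and G. Theyssier. Characterizing asymptotic randomization in abelian cellular automata. \emph{Ergodic Theory Dynam. Systems} 40 (2020), 923--952.
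\bibitem[Lin84]{Lind} D. Lind. Applications of ergodic theory and sofic systems to cellular automata. \emph{Physica D} 10 (1984).
\bibitem[LMP99]{LMP} E. Lindenstrauss, D. Meiri and Y. Peres. Entropy of convolutions on the circle. \emph{Ann. of Math.} 149 (1999).
\bibitem[Lyo88]{Lyons} R. Lyons. On measures simultaneously 2- and 3-invariant. \emph{Israel J. Math.} 61 (1988).
\bibitem[MCJ73]{MCJ} J. Massey, D. Costello and J. Justesen. Polynomial weights and code constructions. \emph{IEEE Trans. Inform. Theory} 19 (1973).
\bibitem[MMPY06]{MMPY} A. Maass, S. Mart\'{\i}nez, M. Pivato and R. Yassawi. Asymptotic randomization of subgroup shifts by linear cellular automata. \emph{Ergodic Theory Dynam. Systems} 26 (2006).
\bibitem[PY02]{PY1} M. Pivato and R. Yassawi. Limit measures for affine cellular automata. \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem[PY04]{PY2} M. Pivato and R. Yassawi. Limit measures for affine cellular automata II. \emph{Ergodic Theory Dynam. Systems} 24 (2004).
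\bibitem[PY06]{PY3} M. Pivato and R. Yassawi. Asymptotic randomization of sofic shifts by linear cellular automata. \emph{Ergodic Theory Dynam. Systems} 26 (2006). arXiv:math/0306136.
\bibitem[SS26]{SS} M. Sablik and J. P. Sep\'ulveda. Ces\`aro averages along polynomial times. arXiv:2612.02718 (2026).
\bibitem[WZ92]{WZ} T. Ward and Q. Zhang. The Abramov--Rokhlin entropy addition formula for amenable group actions. \emph{Monatsh. Math.} 114 (1992).
\end{thebibliography}}

\end{document}
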